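\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{\bf Beauville--Bogomolov lattice of a Nikulin orbifold by descent of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M'$ be the partial resolution of the quotient of a manifold of $K3^{[2]}$-type by a symplectic involution. A short proof is given of Menet's theorem that $M'$ has Beauville--Bogomolov lattice $E_{8}(-1)\oplus U(2)^{3}\oplus(-2)^{2}$ and Fujiki constant $6$. The group $H^{2}(M',\Z)$ is read off from the signs by which the involution acts on the fibres of line bundles over its fixed points.
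\end{abstract}

\section*{Introduction}

The second cohomology group of an irreducible symplectic manifold carries an integral bilinear form, the Beauville--Bogomolov form \cite{Beauville}. Such a form also exists on irreducible symplectic V-manifolds whose singularities have codimension at least four (see \cite{Namikawa}, \cite{Matsushita} and \cite{MenetTorelli}).

A basic example, going back to Fujiki \cite{Fujiki}, is now called a Nikulin orbifold. It is the variety $M'$ obtained by dividing a manifold of $K3^{[2]}$-type by a symplectic involution and blowing up the singular surface of the quotient. Menet \cite{Menet} determined its Beauville--Bogomolov lattice, and deduced the lattice of the V-manifold of Markushevich and Tikhomirov \cite{MT}. Later work on these orbifolds, such as \cite{CGKK}, \cite{MR} and \cite{BMM}, relies on his theorem.

The difficulty is to decide which invariant integral classes come from the quotient. In \cite{Menet} this is done through the unimodular lattice $H^{4}$ of a resolution of $M'$. That argument needs an integral basis of $H^{4}$ of the Hilbert square of a K3 surface, the spectral sequence of equivariant cohomology, several discriminant computations and Smith theory. The method was systematized in \cite{MenetCyclic} and applied to generalized Kummer fourfolds in \cite{KM}. We are not aware of an earlier proof along different lines.

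Here we settle the question in degree two. An invariant class is the Chern class of a topological line bundle to which the involution lifts. The lift acts by a sign over each fixed point, and the class comes from the quotient exactly when all the signs agree. On the Hilbert square of a K3 surface, the signs at the 28 isolated fixed points are the products, two at a time, of the signs at the 8 fixed points of the surface. This is enough to determine $H^{2}(M',\Z)$.

The descent criterion itself is classical. It is a topological form of Kempf's lemma \cite[Th\'eor\`eme 2.3]{DN}, combined with an easy case of the lifting theory of \cite{HY}, and we include its proof. For a recent use of this kind of criterion on K3 surfaces, see \cite{Baraglia}. For divisors, the behaviour at the fixed points also plays a role in \cite{vGS} and in the Riemann--Roch formula of \cite{CGKK}. From \cite{Menet} we keep the reduction to a Hilbert square by Mongardi's theorem, and the idea of finding the form from intersection numbers on a double cover of $M'$. None of the results of \cite{Menet} is used.

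In the first section we prove the criterion and apply it to a K3 surface with a Nikulin involution. In the second section we prove Menet's theorem (Theorem \ref{main}).

\section{Second cohomology of a K3 surface modulo a Nikulin involution}

Let $S$ be a K3 surface with a symplectic involution $i$. We use two classical facts. First, $i$ has exactly eight fixed points $z_{1},\dots,z_{8}$, and its differential at each of them is $-\id$ \cite[Section 5]{Nikulin}. Second, there is an isometry
$$H^{2}(S,\Z)\cong U^{3}\oplus E_{8}(-1)\oplus E_{8}(-1)\quad\text{under which}\quad i^{*}(u,v,w)=(u,w,v)$$
(see the proof of Theorem 5.7 in \cite{Morrison}, and \cite[Section 1]{vGS}). We fix one and put
$$\Lambda:=(\id+i^{*})H^{2}(S,\Z)=\left\{(2u,v,v)\ |\ u\in U^{3},\ v\in E_{8}(-1)\right\}.$$
Since $\frac{1}{2}(2u,v,v)^{2}=2u^{2}+v^{2}$, halving the intersection form on $\Lambda$ gives
\begin{equation}\label{half}
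\Lambda(\tfrac{1}{2})\cong E_{8}(-1)\oplus U(2)^{3}.
\end{equation}
The following statement is a form of Proposition 1.1 of \cite{Menet}, which we reprove.

\begin{prop}\label{K3}
The pullback map $H^{2}(S/i,\Z)\rightarrow H^{2}(S,\Z)$ is injective and its image is $\Lambda$.
\end{prop}

\subsection{Reminder on linearized line bundles}

All line bundles are \emph{topological} complex line bundles. On a compact complex space, $c_{1}$ identifies their isomorphism classes with the whole of $H^{2}(\,\cdot\,,\Z)$, so no class below is assumed to be algebraic.

Let $\tau$ be a holomorphic involution of a complex manifold $Z$. A \emph{linearization} of a line bundle $L$ on $Z$ is a continuous map $\phi:L\rightarrow L$ which covers $\tau$, is linear on the fibres and satisfies $\phi^{2}=\id$. Over a fixed point $z$, it acts on $L_{z}$ by a \emph{sign} $\epsilon_{\phi}(z)=\pm1$. The function $\epsilon_{\phi}$ is locally constant on $\Fix\tau$. Signs multiply under tensor products, and are preserved by duals and by equivariant pullbacks.

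\begin{ex}\label{divisor}
Let $D$ be a connected component of $\Fix\tau$ of codimension one. The action of $\tau$ on functions linearizes the ideal sheaf $\mathcal{O}(-D)$. Near a point of $D$, this sheaf is generated by a coordinate $h$ with $h\circ\tau=-h$. Away from $D$, it is generated by $1$. Hence $\mathcal{O}(\pm D)$ has sign $-1$ on $D$ and $+1$ on the rest of $\Fix\tau$.
\end{ex}

\begin{lemme}\label{descent}
Assume that $Z$ is compact, connected and simply connected, and that $\Fix\tau\neq\emptyset$. Let $\pi:Z\rightarrow Z/\tau$ be the quotient map and $L$ a line bundle on $Z$.
\begin{itemize}
\item[(1)] If $c_{1}(L)$ is invariant, then $L$ has a linearization.
\item[(2)] Let $\phi$ be any linearization of $L$. Then $c_{1}(L)\in\pi^{*}H^{2}(Z/\tau,\Z)$ if and only if $\epsilon_{\phi}$ is constant on $\Fix\tau$.
\item[(3)] The map $\pi^{*}:H^{2}(Z/\tau,\Z)\rightarrow H^{2}(Z,\Z)$ is injective.
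\end{itemize}
\end{lemme}

\begin{proof}
Choose $z_{0}\in\Fix\tau$. Every continuous function $f:Z\rightarrow\C^{*}$ can be written $f=e^{g}$ with $g$ continuous, and $g$ is unique up to an additive constant. Evaluating at $z_{0}$ to find the constants, we obtain:
\begin{itemize}
\item[(a)] if $f\circ\tau=f$, then $g\circ\tau=g$;
\item[(b)] if $f\circ\tau=f^{-1}$, then $g+g\circ\tau=2g(z_{0})$; in particular $g$ and $f$ are constant on $\Fix\tau$.
\end{itemize}

(1) An isomorphism $L\cong\tau^{*}L$ gives a fibrewise linear homeomorphism $\psi:L\rightarrow L$ covering $\tau$. Its square is the multiplication by a function $f=e^{g}$. As $\psi$ commutes with $\psi^{2}$, we have $f\circ\tau=f$. By (a), $e^{-g/2}\psi$ is a linearization.

(2) Any other linearization of $L$ has the form $f\phi$ with $f\circ\tau=f^{-1}$. By (b), its sign function is $\epsilon_{\phi}$ or $-\epsilon_{\phi}$. A bundle pulled back from $Z/\tau$ has a tautological linearization with all signs $+1$. So the condition is necessary.

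Conversely, suppose that $\epsilon_{\phi}$ is constant. Replacing $\phi$ by $-\phi$ if needed, we may assume $\epsilon_{\phi}=1$. Then $L$ has a nowhere vanishing invariant section near every orbit. This is clear for a free orbit. Near a fixed point, take $t+\phi\circ t\circ\tau$, where $t$ is a local section which is nonzero at that point. The ratios of these sections are invariant functions. They are therefore the transition functions of a line bundle $L_{0}$ on $Z/\tau$, and $\pi^{*}L_{0}\cong L$.

(3) Let $L_{0}$ be a line bundle on $Z/\tau$ such that $\pi^{*}L_{0}$ has a nowhere vanishing section $t$. Both $t(z)$ and $t(\tau z)$ lie in the fibre of $L_{0}$ at $\pi(z)$, so $t(\tau z)=f(z)t(z)$, where $f\circ\tau=f^{-1}$ and $f(z_{0})=1$. Write $f=e^{g}$ with $g(z_{0})=0$. By (b), $g\circ\tau=-g$. Hence $e^{g/2}t$ is invariant, and it descends to a trivialization of $L_{0}$.
\end{proof}

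\subsection{Proof of Proposition \ref{K3}}\label{proofK3}

Injectivity is Lemma \ref{descent} (3). For any line bundle $L$ on $S$, exchanging the factors linearizes $L\otimes i^{*}L$. All the signs are $+1$, because the exchange acts trivially on the tensor square of a line. By Lemma \ref{descent} (2), the image of the pullback contains $\Lambda$.

Conversely, let $\alpha$ be in the image. It is invariant, so $\alpha=(u,v,v)$, and we must show that $u$ is divisible by $2$. Let $\nu:\widetilde{S}\rightarrow S$ be the blowup of the eight fixed points. The involution lifts to $\widetilde{S}$, and its fixed locus there is the union of the exceptional curves $C_{1},\dots,C_{8}$. Denote the quotient surface by $Y$. The map $\widetilde{S}\rightarrow S/i$ factors through $Y$, so $\nu^{*}\alpha$ comes from $H^{2}(Y,\Z)$.

Take any $u'\in U^{3}$. By Lemma \ref{descent} (1), the class $\gamma=(u',0,0)$ is represented by a linearized line bundle. Let $K$ be the set of indices $k$ for which its sign at $z_{k}$ is $-1$. By Example \ref{divisor}, the class
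$$\widetilde{\gamma}:=\nu^{*}\gamma+\sum_{k\in K}C_{k}$$
is represented by a linearized bundle with all signs $+1$. So it also comes from $H^{2}(Y,\Z)$. Since $\widetilde{S}\rightarrow Y$ has degree two,
$$u\cdot u'=\alpha\cdot\gamma=\nu^{*}\alpha\cdot\widetilde{\gamma}\in2\Z.$$
This holds for all $u'$ in the unimodular lattice $U^{3}$, so $u$ is divisible by $2$. \qed

\section{Beauville--Bogomolov lattice of the partial resolution $M'$}

\subsection{Statement of the theorem}

Let $X$ be an irreducible symplectic manifold of $K3^{[2]}$-type, with Beauville--Bogomolov form $B_{X}$, and let $\sigma$ be a symplectic involution of $X$. We recall Theorems 4.1 and 1.3 of \cite{Mongardi}.

\begin{thm}[Mongardi]\label{Mong}
The fixed locus of $\sigma$ consists of a K3 surface $\Sigma$ and 28 isolated points. The pair $(X,\sigma)$ is a deformation of a pair $(S^{[2]},i^{[2]})$, where $i$ is a symplectic involution of a K3 surface $S$.
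\end{thm}

Let $M'$ be the blowup of $X/\sigma$ along the image of $\Sigma$. It is an irreducible symplectic V-manifold with isolated singularities \cite{Fujiki}, whose symplectic form $\omega$ is induced by the symplectic form $\omega_{X}$ of $X$. Its \emph{Beauville--Bogomolov form} $B_{M'}$ and its \emph{Fujiki constant} $C_{M'}>0$ are characterized as follows (see \cite{Matsushita} and \cite[Theorem 3.17]{MenetTorelli}): $B_{M'}$ is an indivisible integral symmetric bilinear form on $H^{2}(M',\Z)$, and
\begin{equation}\label{BB}
y^{4}=C_{M'}B_{M'}(y,y)^{2}\ \text{ for all }y,\qquad B_{M'}(\omega+\overline{\omega},\omega+\overline{\omega})>0.
\end{equation}
Indeed, the equality determines the form up to a scalar, indivisibility then determines it up to sign, and the inequality fixes the sign.

\begin{thm}[Menet]\label{main}
For every such pair $(X,\sigma)$, there is an isometry
$$\left(H^{2}(M',\Z),B_{M'}\right)\cong E_{8}(-1)\oplus U(2)^{3}\oplus(-2)^{2},$$
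and $C_{M'}=6$.
\end{thm}

\subsection{Plan of the proof}\label{plan}

Let $s:N\rightarrow X$ be the blowup of $\Sigma$, with exceptional divisor $E$. The manifold $N$ is simply connected and
$$H^{2}(N,\Z)=H^{2}(X,\Z)\oplus\Z E,$$
where we omit $s^{*}$ from the notation. The involution lifts to an involution $\sigma_{N}$ of $N$. Near a point of $\Sigma$, we can write $\sigma$ as $(\id,-\id)$ on $\C^{2}\times\C^{2}$. This local model shows that $\Fix\sigma_{N}$ consists of $E$ and the 28 points, and that $M'=N/\sigma_{N}$. Let $\pi:N\rightarrow M'$ be the quotient map.

We define a rational symmetric bilinear form $B$ on $H^{2}(M',\Z)$ by
\begin{equation}\label{defB}
B(y,y):=\tfrac{1}{2}B_{X}(x,x)-b^{2},\qquad\text{where }\pi^{*}y=x+bE,\ \ x\in H^{2}(X,\Z).
\end{equation}
We are going to prove:
\begin{itemize}
\item[(A)] $\left(H^{2}(M',\Z),B\right)\cong E_{8}(-1)\oplus U(2)^{3}\oplus(-2)^{2}$;
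\item[(B)] $y^{4}=6B(y,y)^{2}$ for all $y\in H^{2}(M',\Z)$.
\end{itemize}

Both statements are invariant under deformation of $(X,\sigma)$. It suffices to check this for a family over a disc. The fixed surfaces then form a smooth family, so the manifolds $N$ form a smooth proper family with a fibrewise involution. Ehresmann's theorem, applied with invariant lifts of vector fields, makes it locally trivial as a family of differentiable manifolds with involution. Thus the groups $H^{2}(M',\Z)$ form a local system, as do $H^{2}(N,\Z)$ and $H^{2}(X,\Z)$. The maps $\pi^{*}$ and $s^{*}$, the class $E$, the form $B_{X}$ and the intersection numbers are all locally constant.

By Theorem \ref{Mong}, we may therefore assume in the proofs of (A) and (B) that $(X,\sigma)=(S^{[2]},i^{[2]})$.

\subsection{The Hilbert square and its fixed locus}\label{hilb}

Let $r:W\rightarrow S\times S$ be the blowup of the diagonal, $D$ its exceptional divisor and $p:W\rightarrow X=S^{[2]}$ the quotient by the exchange of factors. By \cite[Sections 6 and 9]{Beauville}, we have
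$$H^{2}(X,\Z)=j(H^{2}(S,\Z))\oplus\Z\delta,$$
where the injection $j$ and the class $\delta$ are determined by
$$p^{*}j(\alpha)=r^{*}(\pr_{1}^{*}\alpha+\pr_{2}^{*}\alpha),\qquad p^{*}\delta=D.$$
Moreover, for $x=j(\alpha)+a\delta$,
\begin{equation}\label{BX}
B_{X}(x,x)=\alpha^{2}-2a^{2},\qquad x^{4}=3B_{X}(x,x)^{2}.
\end{equation}
Note that $\sigma^{*}j(\alpha)=j(i^{*}\alpha)$ and $\sigma^{*}\delta=\delta$.

These classes are represented by the following standard line bundles. If $\alpha=c_{1}(L)$, then $j(\alpha)=c_{1}(L^{(2)})$, where $L^{(2)}$ is the quotient of $r^{*}(L\boxtimes L)$ by the exchange of factors. Its fibre at a reduced subscheme $\{z,z'\}$ is $L_{z}\otimes L_{z'}$, identified with $L_{z'}\otimes L_{z}$ by the exchange. Since $p$ is a double cover ramified along $D$, we also have $-\delta=c_{1}(\det p_{*}\mathcal{O}_{W})$. The fibre of $p_{*}\mathcal{O}_{W}$ at $\{z,z'\}$ is the space of functions on $\{z,z'\}$.

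The isolated fixed points of $\sigma$ are the subschemes $\xi_{kl}=\{z_{k},z_{l}\}$, $1\leq k<l\leq8$. The surface $\Sigma$ is the closure of the set of subschemes $\{z,i(z)\}$ with $z\neq i(z)$.

\subsection{The group $H^{2}(M',\Z)$}

\begin{prop}\label{key}
The map $\pi^{*}$ is an isomorphism from $H^{2}(M',\Z)$ onto
$$\left\{j(\alpha)+a\delta+bE\ |\ \alpha\in\Lambda,\ a+b\in2\Z\right\}=j(\Lambda)\oplus\Z(\delta+E)\oplus\Z(\delta-E),$$
where $a$ and $b$ denote integers.
\end{prop}

\begin{proof}
The map is injective by Lemma \ref{descent} (3), and its image consists of invariant classes. Let $j(\alpha)+a\delta+bE$ be an invariant class, so that $i^{*}\alpha=\alpha$. By Lemma \ref{descent} (1), $\alpha$ is the class of a line bundle $L$ on $S$ with a linearization $\phi$. Denote its signs at $z_{1},\dots,z_{8}$ by $\epsilon_{1},\dots,\epsilon_{8}$. We claim that $j(\alpha)$, $\delta$ and $E$ are represented on $N$ by linearized bundles with the following signs:
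$$
\begin{array}{c|cc}
 & \text{on }E & \text{at }\xi_{kl}\\ \hline
j(\alpha) & +1 & \epsilon_{k}\epsilon_{l}\\
\delta & -1 & +1\\
E & -1 & +1
\end{array}
$$
The third row is Example \ref{divisor}. The first two can be checked on $X$. As $\Sigma$ is connected, the sign on $\Sigma$ can be computed at one point $\xi=\{z,i(z)\}$ with $z\neq i(z)$.
\begin{itemize}
\item The bundle $L^{(2)}$ is linearized by $\phi\otimes\phi$, which acts at $\xi_{kl}$ by $\epsilon_{k}\epsilon_{l}$. The fibre at $\xi$ is spanned by $t\otimes\phi(t)$, with $0\neq t\in L_{z}$. This vector is sent to $\phi(t)\otimes t$, which is the same element of $L^{(2)}$.
\item The bundle $p_{*}\mathcal{O}_{W}$ carries the action of $i\times i$ on functions. The involution $i$ fixes both points of $\xi_{kl}$ and exchanges the two points of $\xi$. So the determinant of this action is $+1$ at $\xi_{kl}$ and $-1$ at $\xi$.
\end{itemize}

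This proves the claim. By Lemma \ref{descent} (2), our class comes from $M'$ if and only if
$$\epsilon_{k}\epsilon_{l}=(-1)^{a+b}\qquad\text{for all }k<l.$$
Two of the eight signs $\epsilon_{k}$ must coincide. So this condition holds if and only if $a+b$ is even and all the $\epsilon_{k}$ are equal. By Lemma \ref{descent} (2) and Proposition \ref{K3}, the $\epsilon_{k}$ are all equal if and only if $\alpha\in\Lambda$.
\end{proof}

By \eqref{defB} and \eqref{BX}, if $\pi^{*}y=j(\alpha)+a\delta+bE$, then
$$B(y,y)=\tfrac{1}{2}\alpha^{2}-a^{2}-b^{2}.$$
Hence the three summands in Proposition \ref{key} are orthogonal for $B$, and they are isometric to $\Lambda(\frac{1}{2})$, $(-2)$ and $(-2)$. Together with \eqref{half}, this proves (A).

\subsection{The Fujiki relation}

\begin{lemme}\label{numbers}
We have $\Sigma^{2}=12$, and $x^{2}\cdot\Sigma=2B_{X}(x,x)$ for every invariant class $x\in H^{2}(X,\Z)$.
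\end{lemme}

\begin{proof}
Let $\Gamma\subset S\times S$ be the graph of $i$. Its normal bundle is isomorphic to the tangent bundle of $S$, so $\Gamma^{2}=24$. Since $di=-\id$ at the fixed points, $\Gamma$ meets the diagonal transversally, at the points $(z_{k},z_{k})$. Therefore $\widetilde{\Gamma}:=r^{-1}(\Gamma)$ has class $r^{*}\Gamma$, it is isomorphic to the surface $\widetilde{S}$ of Section \ref{proofK3}, and $D$ restricts on it to $C_{1}+\dots+C_{8}$.

The surface $\widetilde{\Gamma}$ is stable under the exchange of factors, and $p$ maps it onto $\Sigma$ with degree two. So $p_{*}\widetilde{\Gamma}=2\Sigma$ and $p^{*}p_{*}\widetilde{\Gamma}=2\widetilde{\Gamma}$ in rational cohomology. The projection formula gives $4\Sigma^{2}=2\widetilde{\Gamma}^{2}=48$.

Write $x=j(\alpha)+a\delta$ with $i^{*}\alpha=\alpha$. The restriction of $p^{*}x$ to $\widetilde{\Gamma}$ is $2\nu^{*}\alpha+a(C_{1}+\dots+C_{8})$. Hence
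$$x^{2}\cdot\Sigma=\tfrac{1}{2}\left(4\alpha^{2}-8a^{2}\right)=2B_{X}(x,x).$$
\end{proof}

Let $y\in H^{2}(M',\Z)$. Write $\pi^{*}y=x+bE$, where $x$ is invariant, and put $q=B_{X}(x,x)$. The normal bundle $\mathcal{N}$ of $\Sigma$ in $X$ has $c_{1}(\mathcal{N})=0$, because $c_{1}(X)$ and $c_{1}(\Sigma)$ vanish, and $c_{2}(\mathcal{N})$ has degree $\Sigma^{2}$. On the $\mathbb{P}^{1}$-bundle $E=\mathbb{P}(\mathcal{N})$, the class $\zeta=-E_{|E}$ has degree one on the fibres and satisfies $\zeta^{2}=-c_{2}(\mathcal{N})$. For $1\leq m\leq4$ we have $x^{4-m}\cdot E^{m}=\int_{E}x^{4-m}(-\zeta)^{m-1}$. So Lemma \ref{numbers} gives
$$x^{3}\cdot E=0,\qquad x^{2}\cdot E^{2}=-x^{2}\cdot\Sigma=-2q,\qquad x\cdot E^{3}=0,\qquad E^{4}=\Sigma^{2}=12.$$
Since $\pi$ has degree two, we obtain from \eqref{BX} and \eqref{defB}
$$2y^{4}=(x+bE)^{4}=3q^{2}-12qb^{2}+12b^{4}=12\left(\tfrac{1}{2}q-b^{2}\right)^{2}=12B(y,y)^{2}.$$
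This proves (B).

\subsection{End of the proof of Theorem \ref{main}}

We return to an arbitrary pair $(X,\sigma)$, for which (A) and (B) hold by Section \ref{plan}. By (A), the form $B$ is integral, and it is indivisible because $E_{8}(-1)$ is unimodular. Since $\pi^{*}\omega=s^{*}\omega_{X}$, we have
$$B(\omega+\overline{\omega},\omega+\overline{\omega})=\tfrac{1}{2}B_{X}(\omega_{X}+\overline{\omega}_{X},\omega_{X}+\overline{\omega}_{X})>0.$$
With (B), this shows that the form $B$ and the constant $6$ satisfy \eqref{BB}. Hence $B_{M'}=B$ and $C_{M'}=6$, and (A) is the required isometry. \qed

\end{document}
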